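\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\renewcommand\L{{\mathcal L}}
\newcommand\G{{\mathcal G}}
\newcommand\LL{{\mathbf L}}
\newcommand\un{{\mathbf 1}}
\newcommand\Z{{\mathbb Z}}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Cor}{Cor}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lem}[theo]{\sc Lemma}
\newenvironment{dem}{\par\noindent{\it Proof\/}: }
{\hfill$\blacksquare$\par\medskip}

\title{Decay of correlations on towers\\ by expansion into cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Buzzi and
Maume-Deschamps on the speed of mixing of towers whose Jacobian has
summable variation and whose return time is integrable. Densities are
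expanded into uniform densities on cylinders. This merges the two causes
of slow mixing into one waiting time, and all the rates follow from one
renewal inequality, with no loss in the exponents. The original statement
involves the $L^1$ norm of one observable, and in that form it is false
when the tower has unbounded height. We prove it on every tower where it
is true, and we prove a weighted form on all towers.
\end{abstract}

\section*{Introduction}

The mixing of a tower can be slowed down by long return times and by a
rough Jacobian. The first effect is studied in \cite{Y,M,KKM}, the second
in \cite{KMS,BFG,Po,Kl}. Buzzi and Maume-Deschamps \cite{BM} treated the
two together, and theirs is the only proof we know in that generality. It
takes qualitative mixing from \cite{ADU}, builds a sequence of metrics
and a sequence of Birkhoff cones, each defined by four conditions, and
shows that a varying power of the transfer operator contracts each cone
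into the next.

We replace this construction by one observation. A non-negative
continuous function is the sum of the increments of its infima over
shrinking cylinders. A density is therefore an average of uniform
densities on cylinders, and these cylinders can be made to end with a
return to the base. Each such uniform density becomes regular after a
time equal to the length of its cylinder. This length is a random waiting
time, whose tail has one term from the Jacobian and one from the return
time. After each wait, a fixed fraction of the mass of two densities can
be cancelled. So the speed of mixing is bounded by the tail of a
geometric number of waits.

\medbreak
\noindent In the polynomial case the result reads, informally, as follows.

\begin{theo}
Let $F$ be an aperiodic tower with absolutely continuous invariant
probability $\mu$. Suppose that $\log JF$ varies by $O(n^{-\alpha})$ on
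$n$-cylinders and that the $n$-th floor has measure $O(n^{-\beta})$,
where $\alpha,\beta>1$. Then, for bounded $\varphi$ and regular $\psi$,
$$
 \left|\int\varphi\circ F^n\cdot\psi\,d\mu
       -\int\varphi\,d\mu\int\psi\,d\mu\right|
 \le \frac{K\,\|\varphi\|_\infty\|\psi\|_\LL}{n^{\min(\alpha,\beta)-1}}.
$$
\end{theo}

\noindent{\it Remarks.}\\
1. The bound of \cite{BM} has $\beta-\eps$ in place of $\beta$.\\
2. It also has $\|\varphi\|_{L^1(\mu)}$ in place of $\|\varphi\|_\infty$,
and {\bf in that form it is false in general}. Let $\psi$ be the
indicator of the base $\Delta_0$ and $\varphi$ that of the floors above
the $n$-th. No point climbs so high in $n$ steps, so the correlation
equals $\mu(\Delta_0)\|\varphi\|_{L^1(\mu)}$. If the height is unbounded,
then $\varphi\neq0$ for every $n$, and no decay is possible.
Theorem~\ref{main} identifies the towers on which the $L^1$ bound holds
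with some sequence tending to zero, proves it there with the announced
rates, and gives a substitute on all towers.\\
3. As in \cite{BM}, returns need not be onto, and variations are measured
along the iterates of $F$, not along the returns.

\medbreak
\noindent{\it Origin of the ideas.}\\
Cancelling a common part of two densities goes back to Doeblin, and on
towers to Young \cite{Y}. The argument closest to ours is the coupling of
Korepanov, Kosloff and Melbourne \cite{KKM}, which also reduces the rates
to the tail of a random time. It keeps the densities log-H\"older after
each subtraction, using that every return improves the H\"older constant
by a fixed factor. This improvement is absent under summable variation.
Lynch \cite{Ly}, for rough observables and a H\"older Jacobian, subtracts
less and less mass, at a cost in the exponents. Decomposition by
successive infima is a known device for chains with long memory
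\cite{La,Ka,CFF}, and Pollicott \cite{Po} restores regularity by
conditioning on cylinders. Our contribution is to apply the decomposition
to the density left after the subtraction, along return cylinders.

\medbreak
\noindent The theorem is stated in section~\ref{sec:res}. The expansion
into cylinders is proved in section~\ref{sec:cyl} and the invariant
measures are constructed in section~\ref{sec:acim}.
Section~\ref{sec:contr} establishes the renewal inequality, from which
section~\ref{sec:concl} deduces the rates. No result on towers or
transfer operators is quoted in the proof.

\section{Setting and statement of the result}\label{sec:res}

We use the model of \cite{BM}. Its data are:
\begin{itemize}
\item a finite measure space $(\Delta_0,\nu)$, with a countable partition
into sets $\Delta_{0,j}$ of positive measure;
\item a map $F_0:\Delta_0\to\Delta_0$ sending each $\Delta_{0,j}$
bijectively onto its image, the bijection and its inverse being
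measurable and non-singular;
\item a return time $R:\Delta_0\to\{1,2,\dots\}$, constant on each
$\Delta_{0,j}$.
\end{itemize}
The tower $\Delta$ is the union of the floors
$\Delta_\ell=\{(x,\ell):R(x)>\ell\}$, $\ell\ge0$, each carrying a copy of
$\nu$. The map $F$ sends $(x,\ell)$ to $(x,\ell+1)$ if $\ell+1<R(x)$, and
to $(F_0x,0)$ otherwise. Its Jacobian with respect to $\nu$ is $JF$.

The copies of the $\Delta_{0,j}$ in the floors are the {\bf atoms}. For
$k\ge1$, a {\bf $k$-cylinder} is a non-null set
$\bigcap_{i<k}F^{-i}P_i$, where the $P_i$ are atoms. Relations between
sets or functions are understood modulo $\nu$, suprema and infima of
functions are essential ones, and $\|\cdot\|_1$ is the norm of
$L^1(\nu)$. We put
$$
 \var_kf=\sup\Bigl\{\sup_Cf-\inf_Cf:\ C\text{ a $k$-cylinder}\Bigr\}.
$$
The assumptions are the following.
\begin{itemize}
\item[(A.I)] {\bf Finite mass.} $\nu(\Delta)$ is finite, and normalized
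to $1$.
\item[(A.II)] {\bf Generation.} The cylinders generate the
$\sigma$-algebra modulo $\nu$.
\item[(A.III)] {\bf Summable variation.} $\var_k\log JF\le\omega_k$ for
$k\ge1$, where $(\omega_k)$ is positive, non-increasing and summable.
\item[(A.IV)] {\bf Large Markov images.} Each $F_0\Delta_{0,j}$ is a
union of atoms, and $\eta:=\inf_j\nu(F_0\Delta_{0,j})>0$.
\end{itemize}
Let $r_k=\sum_{j\ge k}\omega_j$, and let $\LL$ be the space of functions
with finite norm
$$
 \|\psi\|_\LL=\|\psi\|_\infty+\sup_{k\ge1}\frac{\var_k\psi}{r_k}.
$$
A $k$-cylinder has diameter at most $r_k$ for the metric $d_0$ of
\cite{BM}. Hence $\LL$ contains the space $\LL(d_0)$ used there, and our
norm is no larger.

Draw an arrow $P\to Q$ between atoms when $FP\supset Q$. An atom $P$ is
{\bf transient} if some atom can be reached from $P$ but does not lead
back to $P$. The other atoms form irreducible components which no arrow
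leaves. A component of period $p$ splits into $p$ cyclic classes, and we
call the union of the atoms of one class a {\bf piece} of period $p$. A
piece $D$ satisfies $F^pD\subset D$, and any two of its atoms are joined
by paths of length $np$ for all large $n$. Passing to $F^p:D\to D$ is the
{\bf spectral reduction}.

Finally, a {\bf rate} is a bounded non-increasing sequence
$(u_n)_{n\in\Z}$ which tends to $0$ as $n\to+\infty$ and has these three
properties:
\begin{itemize}
\item if $\omega_n$ and $\nu(\Delta_n)$ decay exponentially, then so does
$u_n$;
\item if $\omega_n=O(n^{-\alpha})$ and $\nu(\Delta_n)=O(n^{-\beta})$ with
$\alpha,\beta>1$, then $u_n=O(n^{1-\min(\alpha,\beta)})$;
\item if $\omega_n=O(e^{-n^\alpha})$ and $\nu(\Delta_n)=O(e^{-n^\beta})$
with $0<\alpha,\beta<1$, then $u_n=O(e^{-cn^{\min(\alpha,\beta)}})$ for
some $c>0$.
\end{itemize}
Sequences given for $n\ge1$ are extended to the left by a constant. Thus
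$r_n$, $\sum_{\ell>n}\nu(\Delta_\ell)$ and decreasing geometric sequences
are rates. Sums, positive multiples and shifts of rates are rates, and so
is $u_{\lfloor n/2\rfloor}$.

\begin{theo}\label{main}
Under {\rm(A.I--IV)}, $F$ has an invariant probability which is
absolutely continuous with respect to $\nu$ (an a.c.i.m.), and every
a.c.i.m.\ is carried by the pieces. Let $\mu$ be an a.c.i.m.\ conditioned
on a piece $D$ of period $p$ to which it gives positive mass. Then $\mu$
is invariant and mixing for $F^p$. Put
$$
 \Cor_n(\varphi,\psi)=\left|\int\varphi\circ F^n\cdot\psi\,d\mu
       -\int\varphi\,d\mu\int\psi\,d\mu\right|.
$$
There is a rate $u$ such that, for all $\varphi\in L^1(\mu)$,
$\psi\in\LL$ and all multiples $n\ge0$ of $p$,
\begin{align}
 \Cor_n(\varphi,\psi)&\le u_n\,\|\psi\|_\LL\,\|\varphi\|_\infty,
 \label{A}\\
 \Cor_n(\varphi,\psi)&\le\|\psi\|_\LL\sum_{\ell\ge0}u_{n-\ell}
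      \int_{\Delta_\ell}|\varphi|\,d\nu. \label{B}
\end{align}
Moreover
\begin{equation}\label{C}
 \Cor_n(\varphi,\psi)\le u_n\,\|\psi\|_\LL\,\|\varphi\|_{L^1(\mu)},
\end{equation}
provided there are an atom $P\subset D$, a multiple $L\ge1$ of $p$ and
$\delta\in(0,1)$ with
\begin{equation}\label{U}
 \mu(P\cap F^{-L}B)\ge\delta\,\mu(B)\quad\text{for all measurable }B.
 \tag{U}
\end{equation}
Conversely, if \eqref{C} holds with any sequence tending to zero, then
\eqref{U} holds.
\end{theo}

\noindent{\it Remarks.}\\
1. Theorem 1.1 of \cite{BM} asserts \eqref{C} without assuming \eqref{U},
with a loss of $\eps$ in the last two cases. The gap is in section 6 of
that paper. Passing from the projective distance to the uniform norm
costs a factor $v_{q(j)}$ (in its notation), which is unbounded but is
treated as a constant.\\
2. That statement also has two misprints. The spaces of $\varphi$ and
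$\psi$ are exchanged, and the polynomial exponent is printed as
$-\min(\alpha,\beta-\eps)-1$, whereas the introduction and the proof have
$-\min(\alpha,\beta-\eps)+1$. In fact the exponent $1-\beta$ cannot be
improved. Take $F_0$ piecewise affine with full branches, $R=j$ on
$\Delta_{0,j}$, and $\nu(\Delta_{0,j})$ proportional to $j^{-\beta-1}$.
Then $\nu$ is invariant, every $\alpha$ is allowed, and the test
functions of our introduction force
$u_n\ge\nu(\Delta_0)\sum_{\ell>n}\nu(\Delta_\ell)\asymp n^{1-\beta}$ in
\eqref{A}.\\
3. We shall see that $d\mu/d\nu$ is bounded below on each atom of $D$.
Hence \eqref{U} fails whenever $D$ meets arbitrarily high floors: take
for $B$ an atom more than $L$ floors above $P$. On the other hand, in
every tower \eqref{B} gives \eqref{C}, up to a change of rate, for all
$\varphi$ supported in a fixed finite union of atoms of $D$.

\section{Regular densities and return cylinders}\label{sec:cyl}

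The transfer operator $\L f(x)=\sum_{Fy=x}f(y)/JF(y)$ is positive and
satisfies $\int\varphi\circ F\cdot f\,d\nu=\int\varphi\,\L f\,d\nu$. It
does not increase $\|\cdot\|_1$. Above the base it is a shift:
\begin{equation}\label{shift}
 \L f(x,\ell)=f(x,\ell-1)\qquad(\ell\ge1).
\end{equation}
A $k$-cylinder $C$ is mapped bijectively by $F^k$ onto a union of atoms.
If $F^kC\subset\Delta_0$, we call $C$ a {\bf return cylinder} of length
$|C|=k$, and then $\nu(F^kC)\ge\eta$. Note that $F^kx\in\Delta_0$ exactly
when the $k$-cylinder of $x$ is a return cylinder. We write
$\pi_C=\un_C/\nu(C)$ and $M=e^{r_1}/\eta\ge1$.

For $t=1,2$, let $\G_t$ be the set of probability densities $g$ such that
$\L^ng\le tM^2$ for all $n\ge0$ and
\begin{equation}\label{reg}
 \sup_Cg\le e^{tr_k}\inf_Cg
 \qquad\text{for all $k\ge1$ and all $k$-cylinders $C$.}
\end{equation}
These sets are convex and closed in $L^1(\nu)$, and $\G_1\subset\G_2$.
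Since $1-e^{-x}\le x$,
\begin{equation}\label{varg}
 \var_kg\le4M^2r_k\qquad(g\in\G_2).
\end{equation}

\begin{lem}\label{dist}
{\rm(i)} $\L\G_t\subset\G_t$.\\
{\rm(ii)} For bounded $f$ and $k\ge1$, we have
$|\L^kf|\le M(\|f\|_1+\var_kf)$ on $\Delta_0$. Also $\L^k\un\le M$ on
$\Delta$.\\
{\rm(iii)} If $C$ is a return cylinder and $n\ge|C|$, then
$\L^n\pi_C\in\G_1$.
\end{lem}

\begin{dem}
(i) On a $k$-cylinder, $\L g$ is a sum of terms $g/JF$ composed with
inverse branches of $F$. Each branch maps that cylinder onto a
$(k+1)$-cylinder. As $tr_{k+1}+\omega_{k+1}\le tr_k$, each term satisfies
\eqref{reg}, and so does the sum.

(ii) For a $k$-cylinder $C$, the function $\L^k\un_C$ equals
$(1/JF^k)\circ(F^k|_C)^{-1}$ on $F^kC$ and vanishes elsewhere. By (A.III),
\begin{equation}\label{bd}
 \var_{k+j}\log JF^k\le\omega_{j+1}+\dots+\omega_{j+k}\le r_{j+1}
 \qquad(j\ge0).
\end{equation}
Taking $j=0$ and using $\int\L^k\un_C\,d\nu=\nu(C)$, we get
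\begin{equation}\label{gibbs}
 e^{-r_1}\le\frac{\nu(F^kC)}{\nu(C)}\,\L^k\un_C\le e^{r_1}
 \qquad\text{on }F^kC.
\end{equation}
In particular $\L^k\un_C\le M\nu(C)$ if $C$ is a return cylinder. On
$\Delta_0$ only return cylinders contribute to $\L^kf$, so there
$$
 |\L^kf|\le M\sum_{|C|=k}\nu(C)\sup_C|f|\le M(\|f\|_1+\var_kf).
$$
This gives $\L^k\un\le M$ on $\Delta_0$, and \eqref{shift} extends the
bound to all floors.

(iii) Let $k=|C|$. By \eqref{bd} with $j\ge1$, the density $\L^k\pi_C$
satisfies \eqref{reg} with $t=1$. It is at most $M$, so its iterates are
at most $M^2$. Thus it belongs to $\G_1$, and (i) applies.
\end{dem}

The next lemma is the only place where the two causes of slow mixing
meet. They enter through the rate
$$
 \eps_n=r_{\lceil n/2\rceil}+M\sum_{\ell>n/2}\nu(\Delta_\ell)
 \qquad(n\ge1).
$$

\begin{lem}\label{expand}
Suppose that $0\le f\le A$ and $\var_kf\le Ar_k$ for all $k\ge1$. Then
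there are weights $w_C\ge0$, indexed by the return cylinders, such that
$$
 f=\sum_Cw_C\,\pi_C\qquad\text{and}\qquad
 \sum_{|C|>n}w_C\le A\eps_n\quad(n\ge1).
$$
\end{lem}

\begin{dem}
Let $f_n(x)$ be the largest of the numbers $\inf_Cf$ over the return
cylinders $C\ni x$ of length at most $n$, and $0$ if there is none. Then
$0=f_0\le f_1\le\dots\le f$. The difference $f_n-f_{n-1}$ is constant on
$n$-cylinders and vanishes outside the return cylinders of length $n$. So
we may write $f_n-f_{n-1}=\sum_{|C|=n}w_C\pi_C$ with $w_C\ge0$.

If $F^nx\in\Delta_\ell$ with $\ell\le n/2$, then $x$ lies in a return
cylinder of length $n-\ell\ge n/2$, and
$f(x)-f_n(x)\le Ar_{\lceil n/2\rceil}$. At the other points $f-f_n\le A$,
and these points have measure
$$
 \sum_{\ell>n/2}\int_{\Delta_\ell}\L^n\un\,d\nu
 \le M\sum_{\ell>n/2}\nu(\Delta_\ell).
$$
Therefore $\|f-f_n\|_1\le A\eps_n\to0$, which gives both claims.
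\end{dem}

\section{Construction of the invariant measures}\label{sec:acim}

\begin{prop}\label{acim}
{\rm(i)} There is an a.c.i.m.\\
{\rm(ii)} A probability density fixed by some $\L^p$, $p\ge1$, belongs to
$\G_1$.\\
{\rm(iii)} An a.c.i.m.\ gives no mass to transient atoms.
\end{prop}

\begin{dem}
(i) The set $\G_1$ is non-empty by Lemma~\ref{dist}. It is convex, closed
and bounded in $L^2(\nu)$, hence weakly compact. For $g\in\G_1$, the
averages $g_n=\frac1n\sum_{i<n}\L^ig$ lie in $\G_1$, and
$|\int(\varphi\circ F-\varphi)g_n\,d\nu|\le2\|\varphi\|_\infty/n$ for
bounded $\varphi$. Any weak limit point is therefore an invariant
density.

(ii) Let $\L^ph=h$. By (A.II), $h$ is approximated in $L^1$ by finite
convex combinations $g$ of densities $\pi_C$. As a set, every cylinder is
a return cylinder: prolong its itinerary by the forced climb to the top
of the tower. So $\L^{np}g\in\G_1$ for large $n$. Since
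$\|h-\L^{np}g\|_1\le\|h-g\|_1$ and $\G_1$ is closed, $h\in\G_1$.

(iii) If an a.c.i.m.\ charges an atom $P$, its density is positive on $P$
by (ii) and \eqref{reg}. Given a path from $P$ to $Q$, the points which
follow it form a set of positive measure. By Poincar\'e recurrence,
almost all of them visit $P$ infinitely often. Hence some path leads from
$Q$ to $P$.
\end{dem}

From now on $D$, $p$ and $\mu=h\nu$ are as in Theorem~\ref{main}. Since
$D\subset F^{-p}D$, these two sets agree modulo any invariant
probability, so $\mu$ is $F^p$-invariant. Thus $\L^ph=h$ and $h\in\G_1$.

\section{Contraction of regular densities}\label{sec:contr}

Let $\G$ be the set of elements of $\G_2$ which vanish outside $D$. It
contains $h$ and is mapped into itself by $\L^p$. We shall estimate
$$
 a_n=\sup_{g,g'\in\G}\|\L^n(g-g')\|_1\quad(n\ge0),
 \qquad a_n=2\quad(n<0).
$$
This sequence is non-increasing.

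\subsection{A common lower bound}

\begin{lem}\label{doeblin}
For each atom $P\subset D$ there are a multiple $N\ge1$ of $p$ and
$\theta\in(0,1)$ such that $\L^Ng\ge(1-\theta)\pi_P$ for all $g\in\G$. In
particular $\inf_Ph>0$.
\end{lem}

\begin{dem}
Choose atoms $P_1,\dots,P_m\subset D$ which cover $D$ up to measure
$1/(4M^2)$. Every $g\in\G$ gives their union mass at least $1/2$. So for
some $i$ we have $\sup_{P_i}g\ge1/2$, and then $g\ge e^{-2r_1}/2$ on
$P_i$. Choose a multiple $N\ge1$ of $p$ such that each $P_i$ is joined to
$P$ by a path of length $N$. That path defines an $N$-cylinder
$C_i\subset P_i$ with $F^NC_i\supset P$. By \eqref{gibbs}, the finitely
many functions $\L^N\un_{C_i}$ have a common positive lower bound on $P$.
This proves the first claim, and the second follows from $\L^Nh=h$.
\end{dem}

\subsection{The renewal inequality}

Fix one atom $P\subset D$ and the corresponding $N$ and $\theta$. Let $T$
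be an integer random variable with $T>N+p$ and
$$
 \PP(T>N+p+n)=\min(1,\,8M^2\eps_n/\theta)\qquad(n\ge1).
$$
Its tail $\PP(T>n)$ is a rate.

\begin{prop}\label{renewal}
For all $n\ge N$, we have $a_n\le\theta\,\E\,a_{n-T}$.
\end{prop}

\begin{dem}
Let $g,g'\in\G$. The function $f=\L^Ng-(1-\theta)\pi_P$ is non-negative,
has integral $\theta$ and vanishes outside $D$. It is at most $2M^2$. It
has the same variations as $\L^Ng$, because $\pi_P$ is constant on atoms.
By \eqref{varg}, Lemma~\ref{expand} applies with $A=4M^2$. Reading the
numbers $w_C/\theta$ as probabilities, we obtain
$$
 \L^Ng=(1-\theta)\pi_P+\theta\,\E\,\pi_C,
$$
where $C\subset D$ is a random return cylinder with
$\PP(|C|>j)\le4M^2\eps_j/\theta$ for $j\ge1$. Do the same for $g'$, with
a cylinder $C'$ independent of $C$. The first terms cancel:
$$
 \L^N(g-g')=\theta\,\E(\pi_C-\pi_{C'}).
$$
Let $k$ be the least multiple of $p$ with $k\ge\max(|C|,|C'|)$. By
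Lemma~\ref{dist}(iii), both $\L^k\pi_C$ and $\L^k\pi_{C'}$ belong to
$\G$. Hence $\|\L^{n-N}(\pi_C-\pi_{C'})\|_1\le a_{n-N-k}$, the bound
being trivial if $n-N<k$. It follows that
$$
 \|\L^n(g-g')\|_1\le\theta\,\E\,a_{n-N-k}\le\theta\,\E\,a_{n-T}.
$$
The last step holds because $a$ is non-increasing and
$N+k\le N+p+\max(|C|,|C'|)$ is stochastically smaller than $T$. Take the
supremum over $g,g'$.
\end{dem}

\section{Conclusion}\label{sec:concl}

\subsection{Estimating $a_n$}

For every $n\in\Z$ we have
$a_n\le2\cdot\un_{\{n<N\}}+\theta\,\E\,a_{n-T}$. Let $S_j$ be the sum of
the first $j$ terms of a sequence of independent copies of $T$, with
$S_0=0$. Iterating, and using $S_{j+1}\ge S_j+N$, we get the explicit
bound
\begin{equation}\label{geom}
 a_n\le2\sum_{j\ge0}\theta^j\,\PP(S_j>n-N)
    \le2\sum_{j\ge1}\theta^{j-1}\,\PP(S_j>n).
\end{equation}
This tends to $0$ by dominated convergence. Two standard estimates give
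the speed.
\begin{itemize}
\item If $\PP(T>x)\le Kx^{-\sigma}$ for all $x>0$, then
$$
 \PP(S_j>n)\le j\,\PP(T>n/j)\le Kj^{1+\sigma}n^{-\sigma},
$$
and \eqref{geom} gives $a_n=O(n^{-\sigma})$.
\item If $\PP(T>n)=O(e^{-cn^\gamma})$ with $0<\gamma\le1$, then
$\lambda=\E\,e^{sT^\gamma}<1/\theta$ for some small $s>0$, by dominated
convergence. Since $x\mapsto x^\gamma$ is subadditive, Markov's
inequality gives $\PP(S_j>n)\le\lambda^je^{-sn^\gamma}$. Then
\eqref{geom} gives $a_n=O(e^{-sn^\gamma})$.
\end{itemize}
Hence $a$ is a rate.

\subsection{Estimating the correlations}

Subtracting its mean from $\psi$ does not change $\Cor_n$ and at most
doubles $\|\psi\|_\LL$. By homogeneity we may therefore assume
$\int\psi\,d\mu=0$ and $\|\psi\|_\LL\le1/2$, at the cost of a factor $4$
in the rates. On a $k$-cylinder, the ratio of two values of $1+\psi$ is
then at most $1+r_k\le e^{r_k}$. Since $h\in\G_1$, the density
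$g=(1+\psi)h\le\frac32h$ belongs to $\G$. Put
$$
 \Phi_n=\L^n(\psi h)=\L^ng-\L^nh\qquad(n\ge0).
$$
For multiples $n$ of $p$ we have $|\Phi_n|\le h/2$ and
$$
 \Cor_n(\varphi,\psi)=\left|\int\varphi\,\Phi_n\,d\nu\right|.
$$
As $\|\Phi_n\|_1\le a_n$, this proves \eqref{A}. Indicators of cylinders
belong to $\LL$ and span a dense subspace of $L^1(\mu)$, so $F^p$ is
mixing.

Next, $|\Phi_n|\le2M^2$, and $\var_k\Phi_n\le8M^2r_k$ by \eqref{varg}.
For $n\ge1$, apply Lemma~\ref{dist}(ii) to $f=\Phi_{\lfloor n/2\rfloor}$
with $k=\lceil n/2\rceil$:
$$
 |\Phi_n|\le v_n:=M\bigl(a_{\lfloor n/2\rfloor}
        +8M^2r_{\lceil n/2\rceil}\bigr)\qquad\text{on }\Delta_0.
$$
Set $v_n=\max(v_1,2M^2)$ for $n\le0$. Then $v$ is a rate, and by
\eqref{shift},
\begin{equation}\label{point}
 |\Phi_n|\le v_{n-\ell}\qquad\text{on }\Delta_\ell,
 \text{ for all }n,\ell\ge0.
\end{equation}
This proves \eqref{B}.

\subsection{The bound in $L^1(\mu)$}

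Here $n$ runs over the multiples of $p$. Let $P\subset\Delta_\ell$, $L$
and $\delta$ be as in \eqref{U}, which says that
$\L^L(h\un_P)\ge\delta h$. Put $b_n=\sup_D|\Phi_n|/h\le1$, so that
$\Cor_n(\varphi,\psi)\le b_n\|\varphi\|_{L^1(\mu)}$. With $K=1/\inf_Ph$,
the bound \eqref{point} on $P$ gives
$$
 |\Phi_n|\le b_n\,(h-h\un_P)+Kv_{n-\ell}\,h.
$$
Applying $\L^L$, we obtain $b_{n+L}\le(1-\delta)b_n+Kv_{n-\ell}$. Use
this $\lfloor n/(2L)\rfloor$ times, going backwards from time $n$. The
indices of $b$ stay at least $n/2$, so
$$
 b_n\le(1-\delta)^{\lfloor n/(2L)\rfloor}
       +\frac K\delta\,v_{\lceil n/2\rceil-\ell}.
$$
The right side is a rate, and \eqref{C} follows. For $u$ we take four
times the sum of $a$, $v$ and, under \eqref{U}, this last rate.

Conversely, suppose that \eqref{C} holds with some $u_n\to0$. Take any
atom $P\subset D$ and $\psi=\un_P$, a function which also lies in the
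space $\LL(d_0)$ of \cite{BM}. With $\varphi=\un_B$ we get
$$
 \mu(P\cap F^{-n}B)\ge(\mu(P)-u_n)\,\mu(B).
$$
Since $\mu(P)>0$, this is \eqref{U} for large $n$. Theorem~\ref{main} is
proved.\hfill$\blacksquare$

\end{document}
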